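# The approximability of the interleaving distance, and the failure of bottleneck stability for upsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, how well the interleaving distance between multiparameter persistence modules can be approximated in polynomial time. For modules of pointwise dimension at most $r$ over a finite field, the ratio $4r+2$ is achievable, while the ratio $\lfloor r/37\rfloor$ is NP-hard, even for interval-decomposable modules in two parameters. Without a bound on $r$, approximation within a fixed power of the input size is NP-hard. The previous hardness bound was $3$. We also disprove, over every field, Bjerkevik's conjecture that the bottleneck distance between upset-decomposable modules is at most a constant times their interleaving distance.

## 1. Introduction

A one-parameter persistence module is a sum of interval modules. The interleaving distance $d_I$ between two such modules equals the bottleneck distance $d_B$, which is computed by matching intervals.

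Interval covers and interval resolutions [AENY, AET] aim to recover part of this picture in several parameters. Aoki, Escolar and Tada [AET] cite the hardness of computing $d_I$ as one motivation. The structure of these resolutions is now well understood: they are finite for finitely presented modules [BDHS], and their global dimension over a finite poset has a combinatorial formula [Ao].

This paper addresses the metric question behind that programme. Once modules have been replaced by intervals, can they be compared efficiently, or by matching the intervals? Two open problems make this precise.

**Approximating $d_I$.** Building on [BB], Bjerkevik, Botnan and Kerber [BBK] proved that approximating $d_I$ within any factor less than $3$ is NP-hard, for two-parameter modules over a finite field. They left every factor $c\ge3$ open [BBK, §8]. We know of no later improvement. We also know of no polynomial-time algorithm with a guaranteed ratio for general modules.

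**Matching upsets.** For general intervals, $d_B/d_I$ is unbounded, because an interval with a thin neck is close to a direct sum [BL]. Upsets have no such necks.

Bjerkevik [B2] proved that $\varepsilon$-interleaved modules of pointwise dimension at most $r$ have a common "$2r\varepsilon$-refinement". For sums of upset modules this gives $d_B\le O(r)\,d_I$; see also [Ne]. He conjectured that $r$ can be replaced by the pointwise dimension of the indecomposable summands. For sums of upset modules, this predicts $d_B\le C\,d_I$ with an absolute constant $C$. He also isolated a conjecture in linear algebra and graph theory that captures this case. The largest ratio previously known to us was $3$.

### Results

Modules are given by finite presentations with rational grades. Put $r(M,N)=\max_p\max(\dim M_p,\dim N_p)$. A *$c$-approximation* of $d_I$ is a value between $d_I$ and $c\,d_I$.

**Theorem A.** *Let $k$ be any field. Given a 3-CNF formula $\varphi$ and an integer $\delta\ge1$, one can construct, in time polynomial in $|\varphi|$ and $\delta$, finitely presented interval-decomposable two-parameter modules $M,N$ with $r(M,N)\le37\delta$ such that*
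$$d_I(M,N)\le1\ \text{ if $\varphi$ is satisfiable},\qquad d_I(M,N)>\delta\ \text{ otherwise.}$$
*Consequently, for interval-decomposable two-parameter modules:*

1. *For each fixed $r\ge37$, it is NP-hard to $\lfloor r/37\rfloor$-approximate $d_I$ on pairs with $r(M,N)\le r$.*
2. *There is $\eta>0$ such that it is NP-hard to $L^\eta$-approximate $d_I$, where $L$ is the input size.*

**Theorem B.** *Fix the number of parameters and a finite field. There is a deterministic algorithm, polynomial in the input size, that computes a $(4r+2)$-approximation of $d_I(M,N)$ for arbitrary finitely presented $M,N$, where $r=r(M,N)$.*

Thus, unless $\mathrm P=\mathrm{NP}$, **the optimal polynomial-time approximation ratio is $\Theta(r)$** in two parameters. Restricting to interval-decomposable modules does not change this.

**Theorem C.** *Let $k$ be any field and $c\ge2$ an integer. There are finitely presented two-parameter modules $M,N$, each a direct sum of $\exp(O(c^2\log^2c))$ upset modules, with $d_I(M,N)\le1$ and $d_B(M,N)\ge c$.*

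Section 7 returns to interval resolutions. We show there that they are stable in the interleaving sense with an absolute constant, although their lengths are unbounded.

The main new constructions are in Sections 3 and 6. Section 4 adapts a known technique from lattice problems [OAI, HS]. Section 5 adapts Bjerkevik's pruning [B2].

## 2. Conventions

A module is a functor from $\mathbb R^d$ (or $\mathbb Z^2$) to $k$-vector spaces. Write $\mathbf 1$ for an all-ones vector, and put $M(\varepsilon)_p=M_{p+\varepsilon\mathbf 1}$.

When $\varepsilon$ is fixed, $\sigma\colon M\to M(\varepsilon)$ denotes the structure morphism. We omit shifts when composing morphisms, so $\sigma$ commutes with every morphism. An *$\varepsilon$-interleaving* is a pair $f\colon M\to N(\varepsilon)$, $g\colon N\to M(\varepsilon)$ with $gf=\sigma^2$ and $fg=\sigma^2$. The distance $d_I$ is the infimum of such $\varepsilon$.

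An *$\varepsilon$-matching* is a partial bijection between indecomposable summands in which matched summands are $\varepsilon$-interleaved and unmatched summands are $\varepsilon$-interleaved with $0$. The distance $d_B$ is the infimum of such $\varepsilon$.

For an order-convex set $C$, the module $k_C$ is $k$ on $C$, with identity maps, and $0$ elsewhere. It is the direct sum of the interval modules of the connected components of $C$.

The following fact is standard (compare [Le]).

**Lemma 2.1.** *Suppose that all generators and relations of $M,N$ have grades in $\{0,\dots,W\}^d$. Then $d_I(M,N)\in\{0,\frac12,1,\dots,W,\infty\}$, and the infimum is attained if it is finite.*

*Proof.* Represent $f$ and $g$ by matrices on the generators. They define an $\varepsilon$-interleaving exactly when the following conditions and their symmetric counterparts hold.

- A generator of grade $p$ is sent by $f$ into the span of the generators of grade at most $p+\varepsilon\mathbf 1$.
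- A relation of grade $p$ is sent by $f$ into the span of the relations of grade at most $p+\varepsilon\mathbf 1$.
- A generator of grade $p$ is sent by $gf-1$ into the span of the relations of grade at most $p+2\varepsilon\mathbf 1$.

These conditions depend only on $\lfloor2\varepsilon\rfloor$, and they do not change once $\varepsilon\ge W$. ∎

## 3. Interleavings solve integer equations

**Proposition 3.1.** *Let $A$ be an $m\times n$ matrix with entries in $\{0,1\}$ and no zero row or column, and let $\delta\ge1$ be an integer. In time polynomial in $m,n,\delta$ one can construct finitely presented interval-decomposable $\mathbb R^2$-modules $M,N$ with $r(M,N)\le37\delta$ such that:*

- **(a)** *if $Ax=\mathbf 1$ has a solution in $\{0,1\}^n$, then $M,N$ are $1$-interleaved;*
- **(b)** *if $M,N$ are $\delta$-interleaved, then $Ax=\mathbf 1$ has an integer solution with $\|x\|_\infty\le\delta$.*

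Each equation will be represented by a small diamond that sits low in $M$ and high in $N$. Each variable is a slowly changing sequence of shapes. The sequence joins several diamonds into one strip, carries the strip upwards, and splits it again. An interleaving has an integer flux along each sequence, and these fluxes solve the equations.

We construct $\mathbb Z^2$-modules of finite support and extend them to $\mathbb R^2$ by composing with $p\mapsto\lfloor p\rfloor$. This preserves interval-decomposability. Interleavings with integer parameter extend from $\mathbb Z^2$ to $\mathbb R^2$ and restrict back. The extension of $k_C$ has a presentation with one generator and two relations for each point of $C$.

### 3.1. Shapes

For $p=(p_1,p_2)\in\mathbb Z^2$, use the coordinates $u=(p_1-p_2)/2$ and $v=(p_1+p_2)/2$. Then $p\le p'$ if and only if $v'-v\ge|u'-u|$. Adding $\mathbf 1$ fixes $u$ and increases $v$ by $1$.

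For $\frac12$-Lipschitz functions $\lambda,\theta\colon\mathbb R\to\mathbb R$, put
$$C(\lambda,\theta)=\{p\in\mathbb Z^2:\ |v-\lambda(u)|<\theta(u)\}.$$

**Lemma 3.2.** *The set $C(\lambda,\theta)$ is convex. If $\|\lambda-\lambda'\|_\infty+\|\theta-\theta'\|_\infty\le1$, then $k_{C(\lambda,\theta)}$ and $k_{C(\lambda',\theta')}$ are $1$-interleaved.*

*Proof.* The functions $\lambda\pm\theta$ are $1$-Lipschitz. Hence $U=\{v>\lambda(u)-\theta(u)\}$ and $V=\{v\ge\lambda(u)+\theta(u)\}$ are upsets, and $C(\lambda,\theta)=U\setminus V$ is convex. Its module is $k_U/k_{U\cap V}$.

Define $U',V'$ in the same way. Then $U+\mathbf 1\subseteq U'$ and $V+\mathbf 1\subseteq V'$, and symmetrically. So the structure morphism of the constant module induces an interleaving of the two subquotients. ∎

### 3.2. Sites and wires

Put $D=20\delta$ and $E=4(m+1)D$. We define lattice points called *sites*, in $(u,v)$-coordinates.

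- If $A_{ij}=1$, there is a *main site* $(jE+4iD,\ iD)$.
- If $A_{ij}=1$ is not the last $1$ of row $i$, there is also an *auxiliary site* $((j+1)E,\ iD)$.

On the line $v=iD$, main and auxiliary sites alternate, and the first and last sites are main.

A *wire* $w$ consists of a closed interval $J_w\subset\mathbb R$, a $\frac12$-Lipschitz function $\lambda_w$, a set $Z_w$ of sites, and a *width* $h_w$. There are two kinds.

- **Column wires.** Let $\Lambda$ equal $iD$ on $[4iD-D,\,4iD+D]$ for each $i\in\mathbb Z$, and interpolate linearly in between. The wire of column $j$ has $J_w=[jE+4D,\ jE+4mD]$, $\lambda_w(u)=\Lambda(u-jE)$ and $h_w=4\delta$. Its sites are the main sites of column $j$.
- **Row wires.** Any two consecutive sites on the line $v=iD$ form the set $Z_w$ of a row wire. Here $J_w$ is the interval between their $u$-coordinates, and $\lambda_w\equiv iD$. Along each row, the widths alternate between $5\delta$ and $6\delta$.

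If $z=(u_z,v_z)\in Z_w$, then $u_z\in J_w$, and $\lambda_w=v_z$ within distance $D$ of $u_z$. The widths of distinct wires sharing a site differ by at least $\delta$.

Consider the system
$$\sum_{w:\ z\in Z_w}x_w=1\qquad\text{for every site }z.\tag{1}$$

In row $i$, add the equations at the main sites and subtract those at the auxiliary sites. The row wires cancel, leaving $\sum_jA_{ij}x_j=1$. So every solution of (1) restricts, on the column wires, to a solution of $Ax=\mathbf 1$.

Conversely, a $0/1$ solution of $Ax=\mathbf 1$ covers exactly one main site in each row. There is an even number of sites on each side of that site, and these can be paired off by row wires. So the solution extends to a $0/1$ solution of (1).

### 3.3. The modules

For a site $z$, a wire $w$, and integers $-\delta\le s\le\delta+1$ and $0\le t\le h_w$, define
$$B_z(s)=C\big(v_z+s,\ 4\delta-\tfrac12|u-u_z|\big),\qquad C_w(s,t)=C(\lambda_w+s,\ \theta_{w,t}),$$
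where
$$\theta_{w,t}(u)=\max\Big(\max_{z\in Z_w}\big(4\delta-\tfrac12|u-u_z|\big),\ \ t-\tfrac12\operatorname{dist}(u,J_w)\Big).$$
We call $s$ the *level* of these sets.

The set $C_w(s,0)$ is the union of the diamonds $B_z(s)$ with $z\in Z_w$. Points in different diamonds of this union are incomparable. Otherwise a monotone lattice path between them would lie in the convex set $C_w(s,0)$ and take every intermediate half-integer value of $u$, whereas the $u$-ranges of the diamonds are separated by gaps. Hence
$$k_{C_w(s,0)}=\bigoplus_{z\in Z_w}k_{B_z(s)}.\tag{2}$$

The *sequence of $w$* lists the sets $C_w(s,t)$ as $(s,t)$ moves in unit steps along
$$(-\delta,0)\ \longrightarrow\ (-\delta,h_w)\ \longrightarrow\ (\delta+1,h_w)\ \longrightarrow\ (\delta+1,0).$$
By Lemma 3.2, consecutive terms give $1$-interleaved modules. Let $P_w$ be the direct sum of the modules of all terms except the first and the last. There are $2h_w+2\delta$ such terms. Put
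$$M=\bigoplus_wP_w\ \oplus\ \bigoplus_zk_{B_z(-\delta)},\qquad N=\bigoplus_wP_w\ \oplus\ \bigoplus_zk_{B_z(\delta+1)}.$$
We call the summands $k_{C_w(s,t)}$ and $k_{B_z(s)}$ *pieces*. The total size of the construction is polynomial in $m,n,\delta$.

Every $C_w(s,t)$ lies in the *tube*
$$\{\operatorname{dist}(u,J_w)<12\delta,\quad|v-\lambda_w(u)|<8\delta\}.$$
Distinct column tubes are disjoint. Two row tubes meet only if their wires are consecutive in one row. So a point lies in at most one tube of each width, and it lies in at most one diamond of each module. Therefore
$$r(M,N)\le10\delta+12\delta+14\delta+1\le37\delta.$$

### 3.4. Proof of (a)

A $0/1$ solution of (1) selects wires whose sets $Z_w$ partition the sites. By (2), the diamonds of $M$ regroup into the first terms of the selected sequences. Likewise, the diamonds of $N$ regroup into the last terms.

Along each selected wire, pair each term in $M$ with the next term in $N$. Along every other wire, pair each term with itself. The direct sum of these $1$-interleavings is a $1$-interleaving of $M$ and $N$. ∎

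### 3.5. Proof of (b)

Let $(f,g)$ be a $\delta$-interleaving, and fix a site $z$.

**Step 1: an invertible matrix.** Say that a piece *belongs to $z$* if it is the diamond at $z$ or comes from a wire with $z\in Z_w$. Such a piece $a$ meets the line $z+\mathbb Z\mathbf 1$ in
$$\{z+j\mathbf 1:\ |j-s_a|<h_a\}.$$
Here $s_a$ is its level, $h_a=\max(4\delta,t)$ for $C_w(s,t)$, and $h_a=4\delta$ for a diamond.

Since $2\delta+1<4\delta$, each of these pieces contains all points $z+j\mathbf 1$ with $|j|\le\delta$. No other piece contains any of these points. This is clear for diamonds. If $z\notin Z_w$, then either $\operatorname{dist}(u_z,J_w)\ge4D$ or $w$ is a row wire of another row, so these points miss the tube of $w$.

Thus the maps
$$F=f_{z-\delta\mathbf 1}\colon M_{z-\delta\mathbf 1}\to N_z,\qquad G=g_z\colon N_z\to M_{z+\delta\mathbf 1}$$
are square matrices indexed by the pieces belonging to $z$, and $GF=I$.

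**Step 2: the total flux is $1$.** Call a piece *low* if its level is at most $0$, and *high* otherwise. Let $M^-$ and $N^-$ be the spans of the low pieces belonging to $z$. Because of the diamonds, $\dim M^--\dim N^-=1$.

Let $F^\uparrow$ and $G^\uparrow$ be the blocks of $F$ and $G$ that go from low pieces to high pieces. The matrix $F$ maps $\ker F^\uparrow=M^-\cap F^{-1}(N^-)$ isomorphically onto $\ker G^\uparrow=N^-\cap F(M^-)$. (This is the nullity theorem of [FM].) Hence
$$\operatorname{rank}F^\uparrow-\operatorname{rank}G^\uparrow=1.\tag{3}$$

**Step 3: the flux splits over the wires.** Suppose that the entry of $F$ or $G$ from a piece $a$ to a piece $b$ is nonzero. Restricting to the line $z+\mathbb Z\mathbf 1$ gives a nonzero morphism of one-parameter interval modules. Each endpoint of the target is then at most the corresponding endpoint of the source. So $s_b\pm h_b-\delta\le s_a\pm h_a$ for both signs, that is,
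$$s_b-s_a+|h_b-h_a|\le\delta.$$

If $a$ is low and $b$ is high, this forces
$$1-\delta\le s_a\le0,\qquad1\le s_b\le\delta,\qquad|h_b-h_a|<\delta.$$
A piece whose level lies strictly between $-\delta$ and $\delta+1$ has the form $C_w(s,h_w)$. The widths of distinct wires at $z$ differ by at least $\delta$, so $a$ and $b$ come from the same wire.

After deleting zero rows and columns as necessary, $F^\uparrow$ is therefore block diagonal, with one $\delta\times\delta$ block $F_{w,z}$ for each wire at $z$. This block goes from the pieces $C_w(s,h_w)$ with $1-\delta\le s\le0$ to those with $1\le s\le\delta$. Define $G_{w,z}$ in the same way.

**Step 4: the blocks do not depend on $z\in Z_w$.** The set
$$\Gamma=\{p\in\mathbb Z^2:\ u\in J_w,\ |v-\lambda_w(u)|\le1\}$$
contains $Z_w$. We claim that it is connected as a poset.

Take $p=(p_1,p_2)\in\Gamma$ with $u<\max J_w$. Move to $(p_1+1,p_2)$ if $v\le\lambda_w(u)$, and to $(p_1,p_2-1)$ otherwise. This increases $u$ by $\frac12$, changes $v$ by $+\frac12$ or $-\frac12$ respectively, and changes $\lambda_w(u)$ by at most $\frac14$. So the new point is in $\Gamma$ and is comparable to $p$. Repeating this step reaches $u=\max J_w$. Points with equal $u$ are comparable, which proves the claim.

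For $p\in\Gamma$ and $|s|\le\delta$, the points $p$ and $p\pm\delta\mathbf 1$ lie in $C_w(s,h_w)$, because $1+2\delta<h_w$. Let $\psi$ be a component of $f$ or $g$ between two such pieces. By naturality, the scalars $\psi_p$ agree at comparable points $p$ of $\Gamma$, and so do the scalars $\psi_{p-\delta\mathbf 1}$. Both are therefore constant on $\Gamma$. So $F_{w,z}=F_w$ and $G_{w,z}=G_w$ are independent of $z$.

**Conclusion.** Put $x_w=\operatorname{rank}F_w-\operatorname{rank}G_w$. This is an integer with $|x_w|\le\delta$. By (3) and Step 3, $x$ solves (1). Its restriction to the column wires solves $Ax=\mathbf 1$. ∎

## 4. Small integer solutions are hard to find

**Lemma 4.1.** *Given a system of integer linear equations, one can compute in polynomial time a system $Ax=\mathbf 1$, in the original unknowns and some new ones, such that:*

- *$A$ is a $0/1$ matrix without zero rows;*
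- *every $0/1$ solution of the original system extends to a $0/1$ solution of $Ax=\mathbf 1$;*
- *every integer solution of $Ax=\mathbf 1$ restricts to a solution of the original system.*

*Proof.* The permitted equations say that a sum of distinct unknowns is $1$. The equations $o=1$ and $o+o'=1$ provide the constants $1$ and $0$. An equality $a=b$ is expressed by $a+c=1$ and $b+c=1$, with $c$ new.

Given unknowns $a,b$, introduce new unknowns $s,e_{00},e_{01},e_{10},e_{11}$ with
$$e_{00}+e_{01}+e_{10}+e_{11}=a+e_{00}+e_{01}=b+e_{00}+e_{10}=s+e_{00}+e_{11}=1.$$
These equations imply $a+b=s+2e_{11}$. Every choice of $a,b\in\{0,1\}$ extends to a $0/1$ solution.

Write each original equation as an equality between two sums of terms $2^la$, where $a$ is an unknown or the constant $1$. For $l=0,1,2,\dots$ in turn, repeatedly replace two terms $2^la+2^lb$ on the same side by $2^ls+2^{l+1}e_{11}$. The number of terms never changes, and each nonempty level retains one term. So after polynomially many steps, each side has at most one term at each level.

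Now equate the two sides level by level, using $0$ for missing terms. These equations imply the original one. For $0/1$ values the converse holds, by uniqueness of binary expansions. ∎

The next proposition is an adaptation of known methods. It uses the power-sum encoding from OpenAI's hardness proof for the closest vector problem [OAI], together with a Hadamard transform as in Hair and Sahai [HS]. We prove the exact form that we need.

**Proposition 4.2.** *Given a 3-CNF formula $\varphi$ and an integer $\delta\ge1$, one can construct in time polynomial in $|\varphi|$ and $\delta$ a system of integer linear equations such that:*

- *if $\varphi$ is satisfiable, the system has a $0/1$ solution;*
- *if the system has an integer solution with all entries in $[-\delta,\delta]$, then $\varphi$ is satisfiable.*

*Proof.* Let $\varphi$ have variables $1,\dots,n$. Put $K=4\delta^2$ and $T=nK^2+10K$. Let $q$ be the least prime greater than $n+(K+1)nT$. Put $\mathbb F=\mathbb F_q$ and $P=\mathbb F\setminus\{1,\dots,n\}$. The field $\mathbb F$ is unrelated to $k$.

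A *type* $\tau$ is either $0$ or a pair $(C,\beta)$, where $C$ is a clause and $\beta$ is a satisfying $0/1$ assignment of its variables. Take integer unknowns $x^\tau_{p,w}$ for $p\in P$ and $w\in\mathbb F$. Let $H$ consist of $q$ columns of a Sylvester–Hadamard matrix of order $q'$, where $q\le q'<2q$. Impose the following conditions.

1. $\sum_wx^0_{p,w}=1$ for all $p$, and $x^0=\sum_\beta x^{C,\beta}$ for every clause $C$.
2. For each $\tau$ and $p$, the vector $H\,(x^\tau_{p,w})_w$ is the difference of two vectors of new unknowns.
3. For each $\tau$ and $0\le j\le T$, the function $p\mapsto\sum_wx^\tau_{p,w}w^j\in\mathbb F$ agrees on $P$ with a polynomial $\mu^\tau_j\in\mathbb F[X]$ of degree at most $nj$.

These polynomials are unique, since $|P|>nT$. Let $L^\tau$ be the $\mathbb F(X)$-linear functional on polynomials in $Y$ of degree at most $T$ given by $L^\tau(Y^j)=\mu^\tau_j$. The last condition is:

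4. For $\tau=(C,\beta)$, each variable $i$ of $C$, and each $j\le T$, the polynomial $L^\tau((Y-\beta_i)^j)$ is divisible by $(X-i)^j$.

Conditions 3 and 4 say that $x\bmod q$ lies in a linear subspace. Gaussian elimination describes this subspace by congruences $\sum c_\nu x_\nu\equiv0\pmod q$ with $0\le c_\nu<q$. Write each congruence as $\sum c_\nu x_\nu=q\sum_l2^ly_l$, with enough new unknowns $y_l$ to express the quotient in binary whenever $x$ is a $0/1$ vector. The resulting system has polynomial size.

*Completeness.* Given a satisfying assignment $\alpha$, choose $Q\in\mathbb F[X]$ of degree less than $n$ with $Q(i)=\alpha_i$. Let $x^0_{p,w}$ be $1$ if $w=Q(p)$, and $0$ otherwise. Let $x^{C,\beta}=x^0$ if $\beta$ is the restriction of $\alpha$, and let $x^{C,\beta}=0$ otherwise.

Then $\mu_j^\tau$ is $Q^j$ or $0$, and the vectors in condition 2 have entries in $\{0,\pm1\}$. So all conditions can be met with $0/1$ values.

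*Soundness.* Take an integer solution bounded by $\delta$. Condition 2 and the identity $H^{\mathsf T}H=q'I$ give $\sum_w(x^\tau_{p,w})^2\le K$.

Fix $\tau$, and drop it from the notation. Let $h\le K$ be the maximum, over $p$, of the number of $w$ with $x_{p,w}\not\equiv0\pmod q$. Evaluated at $p$, a Hankel matrix $(\mu_{a+b})$ is a product of a Vandermonde matrix, the diagonal matrix of the nonzero $x_{p,w}$, and another Vandermonde matrix. This has two consequences.

- The matrix $G=(\mu_{a+b})_{0\le a,b<h}$ is invertible at a point $p$ attaining the maximum. So $\det G\neq0$. Also $\deg\det G\le nh(h-1)<nK^2$.
- Each $(h+1)\times(h+1)$ minor of $(\mu_{a+b})_{0\le a\le T-h,\ 0\le b\le h}$ vanishes on $P$ and has degree at most $(K+1)nT<|P|$. So it is zero.

The last column of the second matrix is therefore a combination of the others. Equivalently, there is a monic $R\in\mathbb F(X)[Y]$ of degree $h$ such that $L$ kills every multiple of $R$ of degree at most $T$. If $h=0$, then $R=1$ and $L=0$.

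For $S\in\mathbb F(X)[Y]$ of degree at most $T-2K$, let $m_S$ be the matrix of multiplication by $S$ on $\mathbb F(X)[Y]/(R)$ in the monomial basis. Reducing $Y^bS$ modulo $R$ gives
$$\big(L(Y^{a+b}S)\big)_{0\le a,b<h}=G\,m_S.\tag{4}$$

For each variable $i$, fix an extension $\nu_i$ of the $(X-i)$-adic valuation to an algebraic closure of $\mathbb F(X)$.

First let $\tau=(C,\beta)$, let $i$ be a variable of $C$, and put $S=(Y-\beta_i)^{nK^2}$. Expand $Y^{a+b}S$ in powers of $Y-\beta_i$. By condition 4, the left side of (4) is divisible by $(X-i)^{nK^2}$. Since $\deg\det G<nK^2$, every entry of $m_S$ has positive valuation. Hence so does every eigenvalue. For each root $y$ of $R$, the value $S(y)$ is an eigenvalue. Therefore
$$\nu_i(y-\beta_i)>0\quad\text{for every root $y$ of $R^{C,\beta}$ and every variable $i$ of $C$.}\tag{5}$$

Next let $\tau=0$. For a clause $C$, put $S=\prod_\beta R^{C,\beta}$, which has degree at most $8K$. Since $L^0=\sum_\beta L^{C,\beta}$, the left side of (4) vanishes. So $m_S=0$, and $R^0$ divides $S$.

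By condition 1, $\deg R^0\ge1$. Choose a root $y$ of $R^0$. For each clause $C$, choose $\beta$ with $R^{C,\beta}(y)=0$. The inequalities $\nu_i(y)>0$ and $\nu_i(y-1)>0$ cannot both hold. So by (5), the chosen assignments agree on shared variables. Together they satisfy $\varphi$. ∎

**Proof of Theorem A.** Apply Proposition 4.2 and Lemma 4.1, delete any zero columns, and apply Proposition 3.1. If $\varphi$ is satisfiable, then $d_I\le1$. Otherwise $M$ and $N$ are not $\delta$-interleaved, and Lemma 2.1 gives $d_I>\delta$. A $\delta$-approximation distinguishes the two cases.

For statement 1, take $\delta=\lfloor r/37\rfloor$. For statement 2, take $\delta=|\varphi|\ge2$. The output then has size $L\le|\varphi|^a$ for an absolute constant $a$, so $L^{1/a}\le\delta$. ∎

## 5. The approximation algorithm

We apply a version of Bjerkevik's pruning [B2] to the direct sum $M\oplus N$. Pruning the two modules together turns every interleaving between them into an isomorphism.

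Fix $\varepsilon\ge0$. Put $r=r(M,N)$, $X=M\oplus N$ and $\mathcal H=\operatorname{Hom}(X,X(\varepsilon))$. Define submodules of $X$ by
$$I^0=X,\qquad I^{j+1}=\bigcap_{h\in\mathcal H}h^{-1}(\sigma I^j),\qquad I=I^{2r},$$
$$K^0=I\cap\ker\sigma^2,\qquad K^{j+1}=I\cap\sigma^{-1}\Big(\sum_{h\in\mathcal H}hK^j\Big),\qquad K=K^{2r}.$$

The $I^j$ decrease, by induction. The $K^j$ increase, because $\sigma\in\mathcal H$. At a point $p$, each term of either chain is determined by the previous term at the same point. Since $\dim X_p\le2r$, both chains are constant from index $2r$ on. Thus, for all $h\in\mathcal H$,
$$hI\subseteq\sigma I,\qquad I\cap\sigma^{-1}(hK)\subseteq K,\qquad I\cap\ker\sigma^2\subseteq K.\tag{6}$$

The identity $h\sigma^{j+1}=\sigma\,\sigma^jh$ shows inductively that $I^j$ contains the image of $\sigma^j\colon X(-j\varepsilon)\to X$. Similarly, $K^j\subseteq\ker\sigma^{j+2}$. Hence
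$$\operatorname{im}\sigma^{2r}\subseteq I,\qquad K\subseteq\ker\sigma^{2r+2}.\tag{7}$$

The space $\mathcal H$ is closed under composition, on either side, with the projections of $X$ onto $M$ and $N$. So these projections preserve every $I^j$ and $K^j$. It follows that $I/K=\overline M\oplus\overline N$, where $\overline M=(I\cap M)/(K\cap M)$ and $\overline N=(I\cap N)/(K\cap N)$.

**Proposition 5.1.** *If $M,N$ are $\varepsilon$-interleaved, then $\overline M\cong\overline N$. If $\overline M\cong\overline N$, then $M,N$ are $(4r+2)\varepsilon$-interleaved.*

*Proof.* An interleaving $(f,g)$ gives an element $h=\begin{pmatrix}0&g\\f&0\end{pmatrix}$ of $\mathcal H$ with $h^2=\sigma^2$. For $x\in I_p$, choose $y\in I_p$ with $\sigma y=hx$. By (6), such a $y$ exists, is unique modulo $K_p$, and lies in $K_p$ if $x$ does. So $[x]\mapsto[y]$ is an endomorphism $\bar h$ of $I/K$.

If $x\in M_p$, we may replace $y$ by its projection to $N_p$, and symmetrically. So $\bar h$ exchanges $\overline M$ and $\overline N$.

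If $z\in I_p$ and $\sigma z=hy$, then $\sigma^2z=h\sigma y=h^2x=\sigma^2x$. By (6), $z-x\in K_p$. Thus $\bar h^2=1$, which proves the first claim.

By (7), the maps $\sigma^{2r}$ and $\sigma^{2r+2}$ induce morphisms
$$a_M\colon M\to\overline M(2r\varepsilon),\qquad b_M\colon\overline M\to M((2r+2)\varepsilon).$$
Both composites equal $\sigma^{4r+2}$. The same holds for $N$. Given an isomorphism $\psi\colon\overline M\to\overline N$, the maps $b_N\psi a_M$ and $b_M\psi^{-1}a_N$ form a $(4r+2)\varepsilon$-interleaving. ∎

**Proof of Theorem B.** We first show that $\overline M\cong\overline N$ can be tested in polynomial time. Let $G_i$ consist of the numbers $a$, $a-\varepsilon$ and $a-2\varepsilon$, where $a$ runs over the $i$-th coordinates of the input grades. For fixed $d$, the grid $G=\prod_iG_i$ has polynomial size.

Extend $G$-modules to $\mathbb R^d$ by rounding down to $G$, with value $0$ where no grid point lies below. This functor is exact and fully faithful, and its essential image contains $X$, $X(\varepsilon)$ and $X(2\varepsilon)$. So $r$, a basis of $\mathcal H$, and the modules $I,K,\overline M,\overline N$ can all be computed by linear algebra on $G$.

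Isomorphism of finite-dimensional modules over a finitely generated algebra can be tested deterministically with polynomially many field operations [BrL]. We apply this to the incidence algebra of $G$.

Rescale and translate the grades so that Lemma 2.1 applies. Say that $\varepsilon$ is *accepted* if $\overline M\cong\overline N$. If $W$ is rejected, then $d_I=\infty$. If $0$ is accepted, then $d_I=0$.

Otherwise, bisect among the half-integers, keeping a rejected lower end and an accepted upper end. This does not require the test to be monotone. After $O(\log(W+1))$ tests, we have an accepted $\varepsilon$ such that $\varepsilon-\frac12$ is rejected. Proposition 5.1 and Lemma 2.1 give
$$\varepsilon\le d_I(M,N)\le(4r+2)\varepsilon.$$
Output $(4r+2)\varepsilon$, in the original scale. ∎

## 6. Bjerkevik's conjecture is false

Suppose that a matrix and its inverse are supported on the arrows of a bipartite digraph. The combinatorial form of the conjecture in [B2] predicts a perfect matching whose pairs are joined by directed paths of bounded length in both directions. The next proposition refutes this.

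**Proposition 6.1.** *For every field $k$ and integer $c\ge2$, there is a matrix $\Omega$ over $k$ with $\Omega^2=1$, indexed by a set $\mathcal E\sqcup\mathcal O$, with the following properties. Draw an arrow $a\to b$ whenever $\Omega_{ba}\ne0$.*

1. *Every arrow joins $\mathcal E$ and $\mathcal O$, and $|\mathcal E|=|\mathcal O|=\exp(O(c^2\log^2c))$.*
2. *Every bijection $\mathcal E\to\mathcal O$ contains a pair $(a,b)$ with $\operatorname{dist}(a,b)+\operatorname{dist}(b,a)\ge2c$, where $\operatorname{dist}$ is the directed distance.*

*Proof.* **Step 1: a matrix without short cycles that is close to the identity in rank.** Put $\ell=2c$, $m=\lceil\ell\ln\ell\rceil$ and $X=(\mathbb Z/\ell)^m$. Let $t_1,\dots,t_m$ be the coordinate translations acting on $k^X$, and put
$$T=1-\prod_{i=1}^m(1-t_i).$$

A *$T$-step* is a move along a nonzero entry of $T$. It adds a nonzero vector of $\{0,1\}^m$. So a walk of between $1$ and $\ell-1$ such steps never returns to its starting point.

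On $k^{\mathbb Z/\ell}$, the kernel of $1-t$ consists of the constants. Hence
$$\operatorname{rank}(1-T^2)\le\operatorname{rank}(1-T)=(\ell-1)^m\le|X|/\ell.$$

**Step 2: an exact involution.** Let $W=\operatorname{im}(1-T^2)$, and choose a basis $F$ of $W$. The external direct sum $V=k^X\oplus W$ has basis $X\sqcup F$. Define operators on $V$ by
$$\gamma(a,b)=(a,-b),\qquad\tau(a,b)=(Ta,Tb),\qquad\partial(a,b)=(b,(1-T^2)a).$$
Then $\partial^2=1-\tau^2$ and $\gamma\partial=-\partial\gamma$, and $\tau$ commutes with $\gamma$ and $\partial$. On $V^{\otimes c}$, put
$$\Theta=\tau^{\otimes c},\qquad\Delta=\sum_{i=1}^c(\gamma\tau)^{\otimes(i-1)}\otimes\partial\otimes1^{\otimes(c-i)}.$$
The terms of $\Delta$ anticommute with one another and commute with $\Theta$. Their squares telescope:
$$\Delta^2=\sum_{i=1}^c(\tau^2)^{\otimes(i-1)}\otimes(1-\tau^2)\otimes1^{\otimes(c-i)}=1-\Theta^2.$$
Therefore the matrix
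$$\Omega=\begin{pmatrix}\Delta&\Theta\\\Theta&-\Delta\end{pmatrix}$$
satisfies $\Omega^2=1$ in every characteristic.

The indices of $\Omega$ are tuples $(y_1,\dots,y_c;e)$, with $y_i\in X\sqcup F$ and *side* $e\in\{0,1\}$. Let $\mathcal E$ and $\mathcal O$ consist of the tuples for which $e+\#\{i:y_i\in F\}$ is even and odd, respectively. There are two kinds of arrows.

- A $\Theta$-arrow changes the side. Every coordinate in $X$ makes a $T$-step, and every coordinate in $F$ stays in $F$.
- A $\Delta$-arrow keeps the side. Exactly one coordinate passes between $X$ and $F$. Every other coordinate in $X$ stays fixed or makes a $T$-step.

Both kinds reverse parity. Also $|\mathcal E|=|\mathcal O|=(|X|+|F|)^c\le2\ell^{mc}$. This proves statement 1.

**Step 3: there is no good matching.** Let $S=X^c\times\{0\}\subseteq\mathcal E$. We claim that a closed walk which starts in $S$ and visits side $1$ has length at least $2c$.

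Suppose that it is shorter. Each coordinate that leaves $X$ uses up at least two $\Delta$-arrows, so some coordinate stays in $X$ throughout. This coordinate makes a $T$-step at every $\Theta$-arrow, and there is at least one such arrow. So it returns to its starting point after between $1$ and $\ell-1$ steps of $T$. This contradicts Step 1.

Every element of $\mathcal O$ on side $0$ has a coordinate in $F$. The number of these elements is at most
$$(|X|+|F|)^c-|X|^c\le\Big(\big(1+\tfrac1{2c}\big)^c-1\Big)|S|<|S|.$$
Hence every bijection $\mathcal E\to\mathcal O$ sends some $a\in S$ to some $b$ on side $1$. The claim now gives statement 2. ∎

**Proof of Theorem C.** We realize the digraph by upsets, following the staircase construction of [BB, BBK]. Number its vertices by integers. Put $\rho(a,b)=\min(\operatorname{dist}(a,b),c)$, which satisfies the triangle inequality. For each vertex $j$, put $q_j=(cj,-cj)\in\mathbb R^2$, and define
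$$U_a=\bigcup_j\{p:\ p\ge q_j+\rho(j,a)\mathbf 1\}.$$
These upsets are finitely generated, so their modules are finitely presented. For $\varepsilon\ge0$, we claim that
$$U_a+\varepsilon\mathbf 1\subseteq U_b\iff\rho(a,b)\le\varepsilon.\tag{8}$$

The implication from right to left is the triangle inequality. For the converse, note that $q_a\in U_a$. So $q_a+\varepsilon\mathbf 1\ge q_j+\rho(j,b)\mathbf 1$ for some $j$. If $j=a$, then $\varepsilon\ge\rho(a,b)$. If $j\ne a$, then one coordinate of $q_j-q_a$ is at least $c$, so $\varepsilon\ge c\ge\rho(a,b)$. This proves (8).

Any two points of $\mathbb R^2$ have a common upper bound, and upset modules have injective structure maps. So a nonzero morphism $k_{U_a}\to k_{U_b}(\varepsilon)$ is multiplication by one nonzero scalar on all of $U_a$. Such morphisms exist exactly when the conditions in (8) hold.

Put $M=\bigoplus_{a\in\mathcal E}k_{U_a}$ and $N=\bigoplus_{b\in\mathcal O}k_{U_b}$. By (8), the two off-diagonal blocks of $\Omega$ with respect to $\mathcal E\sqcup\mathcal O$ define morphisms $M\to N(1)$ and $N\to M(1)$. They form an interleaving because $\Omega^2=1$.

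No $k_{U_a}$ is interleaved with $0$. So an $\varepsilon$-matching is a bijection $\mathcal E\to\mathcal O$ with $\rho(a,b)\le\varepsilon$ and $\rho(b,a)\le\varepsilon$ for every matched pair. Proposition 6.1 gives $\varepsilon\ge c$. ∎

For sums of at most $r$ upset modules, the worst ratio $d_B/d_I$ therefore lies between $\Omega(\sqrt{\log r}/\log\log r)$ and $O(r)$. We do not determine its exact growth.

## 7. What survives for interval resolutions

An *interval resolution* $X_\bullet\to M$ is a resolution by finitely presented interval-decomposable modules that stays exact under $\operatorname{Hom}(k_I,-)$ for every finitely presented interval module $k_I$. Every finitely presented $\mathbb R^d$-module has a finite one, but there is no uniform bound on the length when $d\ge2$ (see [BDHS]).

The stability estimates of [BOOS] have constants that grow with the length of the resolution. At the level of interleavings, this dependence can be removed.

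**Proposition 7.1.** *Let $X_\bullet\to M$ and $Y_\bullet\to N$ be finite interval resolutions of $\varepsilon$-interleaved modules. Then $X_{\rm even}\oplus Y_{\rm odd}$ and $X_{\rm odd}\oplus Y_{\rm even}$ are $11\varepsilon$-interleaved.*

*Proof.* Shifts of interval resolutions are interval resolutions. By the comparison theorem, the interleaving lifts to chain maps $f,g$ of shift $\varepsilon$. There are also homotopies $h,h'$ of shift $2\varepsilon$ with
$$\sigma^2-gf=dh+hd,\qquad\sigma^2-fg=dh'+h'd.$$
Give $X_\bullet\oplus Y_\bullet$ the parity whose even part is $X_{\rm even}\oplus Y_{\rm odd}$. Consider the odd maps
$$\partial=\begin{pmatrix}-\sigma d&0\\f&\sigma d\end{pmatrix},\qquad s_0=\begin{pmatrix}-h&\sigma g\\0&h'\end{pmatrix}.$$
Then $\partial^2=0$ and $\partial s_0+s_0\partial=\sigma^3+n$, where the only nonzero block of $n$ is $h'f-fh$, in the lower left corner. So $n^2=0$. Also $n$ commutes with $\partial$, because $\partial s_0+s_0\partial$ does.

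The map $s=s_0(\sigma^3-n)$ therefore satisfies $\partial s+s\partial=\sigma^6$. It follows that $\partial s\partial=\sigma^6\partial$ and $\partial s^2\partial=0$. Hence $s'=s\partial s$ satisfies $s'^2=0$ and $\partial s'+s'\partial=\sigma^{12}$.

The odd map $\sigma^{10}\partial+s'$ has shift $11\varepsilon$ and square $\sigma^{22}$. Its two components form the required interleaving. ∎

Interval resolutions thus replace a close pair of modules by a close pair of interval-decomposable modules. Theorems A and C limit what can be done with such a pair. Its interleaving distance is, up to a constant, as hard to approximate as that of arbitrary modules of the same pointwise dimension. Moreover, an interval-decomposable module is its own minimal interval resolution. So the interleaving in Proposition 7.1 cannot be replaced by a matching with any absolute constant, even when every interval involved is an upset.
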